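# Photon-Mediated Interaction between Distant Atoms at Arbitrary Laser Intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary state of two laser-driven atoms that exchange photons through a lens or a waveguide, for arbitrary laser intensity, coupling $\kappa$ and delay $\tau>0$. We prove that the atoms and the photons in flight relax exponentially to a unique state. The only exception is an undriven, lossless pair separated by a multiple of half a wavelength. The proof covers any number of driven atoms at arbitrary distinct positions, so that an arbitrarily weak laser destroys all their bound states in the continuum. For two atoms we express every stationary correlation function as the ratio of two factorially convergent series, built from traces of finite matrices, with an explicit error bound. For $\kappa<1/10$ we also show that the multiple-scattering expansion converges uniformly in the delay and the intensity. We use it to extend into saturation the interference and coincidence signals of S. Rist *et al.*, Phys. Rev. A **78**, 013808 (2008).

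## I. Introduction

Atoms interact over many wavelengths when the light of one is guided onto another. This was demonstrated with trapped ions, a lens and a mirror [1]. With a superconducting qubit, resonance fluorescence has now been measured under a saturating drive and with a feedback delay comparable to the radiative lifetime [2]. In this regime the photons in flight are entangled with the emitters, and their number is not bounded.

Rist, Eschner, Hennrich and Morigi [3] solved the two-atom problem for a single excitation and treated the laser in lowest order. They built on the theory of an atom in front of a mirror [4], where stronger driving was treated approximately in several limits. Later work solved the scattering of two photons [5,6] and studied atom-photon bound states in the continuum [7,8]. These states have recently been classified for undriven regular chains with any number of excitations [9]. At arbitrary intensity, Grimsmo mapped the transient dynamics onto a chain of cascaded replicas whose length grows with time [10,11]. Stationary states have been computed numerically [12–14], most generally by Vodenkova and Pichler [14], who contract the replica chain with tensor networks. To our knowledge there is no analytic expression for the stationary state at general parameters, and no proof that a unique stationary state is reached.

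In this article we supply both. The uniqueness proof holds for any number of atoms and includes the lossless case, in which the corresponding statement without delay is false. The solution for two atoms involves no cutoff in photon number, time step or bond dimension. We also bound the expansion in the coupling independently of delay and intensity, and obtain closed formulas for the saturated signals.

Section II explains the ideas. Section III defines the model and presents the two main results. Section IV discusses radiation trapping and decay rates, Sec. V treats the scattered light, and Sec. VI concludes. The proofs are in the appendices.

## II. Preliminary considerations

Three numbers control the problem: the coupling $\kappa$, the delay $\gamma\tau$ in units of the lifetime, and the drive $\Omega/\gamma$. Few-photon theories require weak excitation, and master equations require a short delay. We use instead two properties of two-level atoms that hold for all parameters.

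First, the field emitted by an atom has a bounded amplitude and a bounded rate of change. Infinitely many modes connect the atoms, but their occupation falls off quickly with detuning and photon number. As a result the evolution over one round trip has a trace and a determinant, like a finite matrix.

Second, an atom cannot emit two photons at once. The amplitude for emitting two photons therefore has a kink where the emission times coincide. When the two photons leave in opposite directions, the kinks of different atoms appear at different detection delays. The outgoing light thus resolves the individual dipoles even if all of it is guided. We will see that this leaves no degree of freedom in which a memory of the initial state could survive.

## III. The Model

We consider $N\ge2$ atoms with lowering operators $\sigma_j=|g\rangle_j\langle e|$, transition frequency $\omega_0$ and linewidth $\gamma$. Their positions, measured as propagation times, are $0=x_1<\dots<x_N=\tau$. A laser of frequency $\omega_L$ drives atom $j$ with amplitude $\Omega_j$. We set $\hbar=1$, $\Delta=\omega_0-\omega_L$, $\theta_j=\omega_Lx_j$ and $\theta=\omega_L\tau$.

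We make the rotating-wave and Wigner-Weisskopf approximations of Ref. [3]. In the frame of the laser,

$$H(t)=\sum_j\left[\Delta\sigma_j^\dagger\sigma_j+\Omega_j\sigma_j^\dagger+\Omega_j^*\sigma_j+iE_j^\dagger(t)\sigma_j-i\sigma_j^\dagger E_j(t)\right],\tag{1}$$

$$E_j(t)=g\,e^{i\theta_j}b_+(t-x_j)+g\,e^{-i\theta_j}b_-(t+x_j)+g'c_j(t).\tag{2}$$

Here $b_\pm$ are the right- and left-moving guided fields and $c_j$ are the external fields. They are independent, with commutators $[b_\pm(t),b_\pm^\dagger(t')]=[c_j(t),c_j^\dagger(t')]=\delta(t-t')$. The couplings are $g^2=\kappa\gamma/2$ and $g'^2=(1-\kappa)\gamma$, with $0\le\kappa\le1$.

For $N=2$ and $\Omega_j=\Omega e^{i\mathbf k_L\cdot\mathbf r_j}$ this is the model of Ref. [3]. Over intervals shorter than the smallest spacing the atoms see independent fields, so the evolution is a product of standard quantum stochastic unitaries [15,16].

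By *the system* we mean the atoms together with the guided modes located between the first and the last atom. Its initial state is arbitrary, and all incoming modes are in the vacuum. Light that has left never returns. The state of the system therefore evolves under a semigroup $\Phi_t$ of completely positive, trace-preserving maps.

### A. Relaxation to the stationary state

Suppose that

$$\kappa<1,\qquad\text{or}\qquad \Omega_j\neq0\ \text{ for all atoms except at most one}.\tag{3}$$

Then there is a unique stationary state $\rho_\infty$, and a rate $\Gamma>0$ such that every initial state $\rho$ satisfies

$$\|\Phi_t\rho-\rho_\infty\|_1\le4e^{-\Gamma t}.\tag{4}$$

Here $\|\cdot\|_1$ is the trace norm. The rate depends on the parameters but not on $\rho$. The positions need not be commensurate.

The proof is in Appendix A. Like the algebraic uniqueness criteria for master equations [17], it examines the operators generated by photon emission. The new step is to generate the individual dipoles from the kinks described in Sec. II.

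### B. Exact solution for two atoms

Let $N=2$. An isolated atom evolves under the Bloch generator

$$L_j\rho=-i[\Delta\sigma^\dagger\sigma+\Omega_j\sigma^\dagger+\Omega_j^*\sigma,\rho]+\gamma\sigma\rho\sigma^\dagger-\tfrac\gamma2\{\sigma^\dagger\sigma,\rho\}.\tag{5}$$

Emission into the link and absorption from it are described by

$$J_+\rho=g\sigma\rho,\quad J_-\rho=g\rho\sigma^\dagger,\quad K_+\rho=-ge^{i\theta}[\sigma^\dagger,\rho],\quad K_-\rho=ge^{-i\theta}[\sigma,\rho].\tag{6}$$

We place $k$ copies of each atom on a ring with sites $r=0,\dots,2k-1$, atom 1 on the even sites and atom 2 on the odd ones. Each copy drives the next one without delay:

$$\mathcal L_k=\sum_{r=0}^{2k-1}\Big[L^{(r)}+K_+^{(r+1)}J_+^{(r)}+K_-^{(r+1)}J_-^{(r)}\Big].\tag{7}$$

This $16^k\times16^k$ matrix is the cascaded generator of Refs. [10,14], closed into a ring. We evolve it for one round trip. Site $r$ at time $u\in[0,2\tau)$ represents its atom at the physical time $r\tau+u$, modulo $2k\tau$.

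A correlation function is specified by a list $O$ of insertions at times in $(0,2l\tau)$, with $l\ge1$ an integer. Each insertion multiplies the density operator from the left or the right by a single-atom operator of norm at most one. Every photodetection signal is a linear combination of such functions. For $k\ge l$ we define

$$Z_k[O]=\operatorname{Tr}\Big\{\Pi\;\mathcal T\big[O\,e^{2\tau\mathcal L_k}\big]\Big\}.\tag{8}$$

The time ordering $\mathcal T$ places each insertion at its site and ring time. The map $\Pi$ moves the content of site $r$ to site $r+2$, and Tr is the matrix trace. Without insertions we write $Z_k$.

These traces determine a set of weights, the same for all observables:

$$w_0=1,\qquad w_k=-\frac1k\sum_{i=1}^k(Z_i-1)\,w_{k-i},\qquad W_n=\sum_{k=0}^nw_k.\tag{9}$$

Whenever Eq. (4) holds, and hence for every driven pair, $W_n$ has a nonzero limit. The stationary correlation function is

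$$\boxed{\ \langle O\rangle=\lim_{n\to\infty}\langle O\rangle_n,\qquad\langle O\rangle_n=\frac1{W_n}\sum_{k=0}^nw_k\,Z_{l+n-k}[O].\ }\tag{10}$$

The error satisfies

$$\big|\langle O\rangle-\langle O\rangle_n\big|\le\frac{\Lambda^l+\Lambda}{|W_n|}\sum_{i>n}\frac{\Lambda^i}{i!},\qquad\Lambda=16\,e^{2\gamma\tau}.\tag{11}$$

The derivation is given in Appendices B and C.

### C. Discussion

Equation (10) requires no small parameter. The constant $\Lambda$ is independent of intensity, detuning and coupling, and the bound (11) can be evaluated without knowing the relaxation rate. The error decreases factorially, whereas following the transient for $n$ round trips gives in general only an exponential decrease. The acceleration comes from a Fredholm determinant, a device we borrow from the periodic-orbit theory of classical dynamical systems [18,19].

Two special cases illustrate the construction. The smallest ring, $\mathcal L_1$, is the usual two-atom master equation with instantaneous dipole-dipole interaction [20]. For $\kappa=0$ the weights vanish beyond $k=15$, and Eq. (10) reduces to the Cayley-Hamilton formula for the stationary state of two free atoms.

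The numerator and denominator of Eq. (10) converge to entire functions of $\kappa$. For driven atoms, every stationary signal is therefore a meromorphic function of the coupling, with no pole on $0\le\kappa\le1$.

The matrices grow as $16^k$, and the bound (11) becomes small only when $n$ exceeds roughly $e\Lambda$. We therefore do not claim that direct evaluation of Eq. (10) is faster than tensor networks. A practical expansion for weak coupling is given in Sec. V.

## IV. Radiative Properties

### A. Trapping of radiation

For two atoms the classification is complete (Appendix A). Equation (4) fails if and only if

$$\kappa=1,\qquad\Omega_1=\Omega_2=0,\qquad\omega_0\tau\in\pi\mathbb Z.\tag{12}$$

In that case the known bound state [8,9] and the ground state are both stationary.

The delay is essential here. For $\tau=0$, $\kappa=1$ and $\Omega_1=\Omega_2$, the singlet remains dark at every intensity. Likewise, delay alone preserves the number of dark states of an undriven chain with half-wavelength spacing [9]. Equation (4) shows that drive and delay together remove all of this degeneracy. Since the bound state can be populated by two-photon scattering [7], its instability is natural. Our result also excludes any laser-dressed replacement, as well as bistability and undamped oscillations.

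### B. Decay rates

The map $\Phi_{2\tau}$ is compact, so its nonzero spectrum consists of isolated eigenvalues $\mu=e^{2\lambda\tau}$. For two atoms they are exactly the inverse zeros of the entire function

$$D(z)=(1-z)\sum_{k=0}^\infty w_kz^k.\tag{13}$$

The equation $D(e^{-2\lambda\tau})=0$ replaces, at arbitrary intensity, the single-excitation equation $(\lambda+\gamma/2+i\Delta)^2=g^4e^{2i\theta-2\lambda\tau}$. It fixes the decay rates, and the frequencies modulo $\pi/\tau$.

Counting zeros with multiplicity, we obtain the sum rule $\sum\mu=\operatorname{Tr}e^{2\tau\mathcal L_1}$. The infinitely many eigenvalues of the retarded problem thus have the same sum as the sixteen eigenvalues of the master-equation propagator.

### C. Two atoms vs. single atom

Equation (4) also holds for a driven atom in front of a perfect mirror, at any nonzero delay (Appendix A). The long-lived Rabi oscillations found in Ref. [10] therefore decay for every finite drive and every choice of the delay.

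## V. Light scattering

Let $O$ consist of $n$ detection events, that is, factors $\sigma_j$ from the left or $\sigma_j^\dagger$ from the right. Appendix D shows that the expansion in the number of photon exchanges between two atoms obeys

$$\langle O\rangle=\sum_{p=0}^\infty\kappa^pO^{(p)},\qquad|O^{(p)}|\le5^{n/2}\,10^p,\tag{14}$$

for all $\tau$, $\Omega_j$, $\Delta$ and detection times. For $\kappa<1/10$, truncation after order $p$ has an error of at most $5^{n/2}(10\kappa)^{p+1}/(1-10\kappa)$. The constants are not optimized. Their independence of $\tau$ shows that the expansion parameter is $\kappa$, even when $\kappa\gamma\tau$ is large and many photons are in flight.

Let $a=(j,\pm)$, with $J_a$ acting on atom $j$ and $K_a$ on the other atom $\bar\jmath$. The first-order term is

$$\kappa O^{(1)}=\sum_a\int dt\,\big\langle\mathcal T\,O\,K_a(t)J_a(t-\tau)\big\rangle_0,\tag{15}$$

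where $\langle\cdot\rangle_0$ refers to uncoupled stationary atoms. We evaluate it in Appendix E for $\Delta=0$ and $|\Omega_j|=\Omega$. The results depend on the saturation parameter $S=8\Omega^2/\gamma^2$ and the laser phase $\varphi_L=\mathbf k_L\cdot(\mathbf r_2-\mathbf r_1)$.

### A. Intensity of the scattered light

The total rate in the guided modes, which is the signal of Ref. [1], is proportional to $\sum_j\langle A_j^\dagger A_j\rangle$, with $A_j=\sigma_j(t)+e^{i\theta}\sigma_{\bar\jmath}(t-\tau)$. For $\cos\varphi_L=0$ the classical fringe cancels. To first order in $\kappa$ the rate is then proportional to $1-\mathcal V\cos2\theta$, with

$$\frac{\mathcal V}\kappa=\frac1{(1+S)^2}-\frac{S(S^2+3)}{4(1+S)^3(3+S)}+r(\gamma\tau).\tag{16}$$

The function $r$ is given in Eq. (E3). In the two resonator regimes of Ref. [3],

$$\frac{\mathcal V}\kappa=\begin{cases}\dfrac{6-S}{2(1+S)(3+S)},&\gamma\tau\to0,\\[3mm]\dfrac{12+13S+4S^2-S^3}{4(1+S)^3(3+S)},&\gamma\tau\to\infty.\end{cases}\tag{17}$$

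At $S=0$ both give the delay-independent value $\mathcal V=\kappa$ of Ref. [3]. Saturation makes the fringe depend on the delay and eventually reverses its sign. The reversal occurs at $S=6$ for short delay and between $S=6$ and $S=7$ for long delay. It is caused by dipole fluctuations, since the mean dipoles give only the first, positive term of Eq. (16).

### B. Intensity-intensity correlations

For two far-field detectors at phases $\varphi_1$ and $\varphi_2$, defined as in Ref. [3], the coincidence signal is

$$G^{(2)}(\varphi_1,\varphi_2;0)=\frac{S^2}{(1+S)^2}\cos^2\frac{\varphi_1-\varphi_2}2\left[1-2\kappa\cos\theta\cos\varphi_L\,\frac{2-f(\gamma\tau/2)}{(1+S)^2}\right]+\mathrm O(\kappa^2),\tag{18}$$

where

$$f(x)=e^{-3x/2}\left[\cos\nu x+\frac{3-8S-2S^2}{6}\,\frac{\sin\nu x}\nu\right],\qquad\nu=\sqrt{2S-\tfrac14}.\tag{19}$$

For weak driving $f=e^{-\gamma\tau/2}$. The formula of Ref. [3] corresponds at this order to $f=1$, so it holds only for short delay. For $\gamma\tau\gg1$ the modulation is twice as large. The additional process is the absorption of a photon in flight while the other atom is excited, which two-photon scattering theory [5,6] also includes.

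For strong driving without delay, the first-order modulation falls as $S^{-2}$. At fixed nonzero delay it falls only as $S^{-1/2}e^{-3\gamma\tau/4}\sin2\Omega\tau$. Retardation thus makes the interaction far more visible in the coincidences of saturated atoms.

## VI. Conclusions

Driven atoms at distinct positions along a bidirectional link relax exponentially to a unique state, whether or not the link is lossy. For two atoms, Eq. (10) gives all correlation functions of that state and Eq. (13) gives the decay rates. This extends the weak-drive theory of Ref. [3] to arbitrary intensity.

Three questions remain open. Our proof gives no explicit lower bound on $\Gamma$. We have not decided whether one driven atom suffices for uniqueness in a lossless chain with $N>2$. We also do not know how far beyond $\kappa=1/10$ the series (14) converges uniformly in the delay.

## Appendix A

We prove Eq. (4) and the statements of Secs. IV A and IV C.

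**1. Two identities.** Let $\Psi$ be a pure initial state, with vacuum in the incoming modes. Let $U(t)$ be the evolution operator and $\sigma_j(t)=U^\dagger(t)\sigma_jU(t)$. For a polynomial $P$ in the $\sigma_j(t)$, $t>0$, define $|P\rangle$ by ordering later times to the left and acting on $\Psi$.

Under this ordering the $\sigma_j(t)$ are commuting variables with $\sigma_j(t)^2=0$. For a monomial, $|P\rangle$ has norm at most one. It is continuous in all its times, because $U$ is strongly continuous and lowering operators commute at equal times.

Take a guided mode that enters the system after $t=0$, and a time $s$ no earlier than any time in $P$. Commuting the annihilation operator through the evolution until it reaches the vacuum gives the input-output relation [16]

$$U^\dagger(s)\,b_\pm(u)\,U(s)|P\rangle=g\sum_{j:\ u\pm x_j<s}e^{\mp i\theta_j}\,|\sigma_j(u\pm x_j)P\rangle.\tag{A1}$$

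In the same way, $c_j(u)$ with $0<u<s$ gives $g'|\sigma_j(u)P\rangle$.

The Langevin equation is $\dot\sigma_j=-(\gamma/2+i\Delta)\sigma_j+\sigma_j^z(i\Omega_j+E_j)$, where $\sigma^z=[\sigma^\dagger,\sigma]$ and $E_j$ is the field just before it reaches the atom. We evaluate this field with Eq. (A1). For $t>\tau$ different from the times in $P$,

$$\frac d{dt}|\sigma_j(t)P\rangle=-\Big(\frac\gamma2+i\Delta\Big)|\sigma_j(t)P\rangle+|\sigma_j^z(t)F_j(t)P\rangle,\tag{A2}$$

$$F_j(t)=i\Omega_j+g^2\sum_{k\ne j}e^{i\omega_L|x_j-x_k|}\,\sigma_k(t-|x_j-x_k|).$$

The factor $\sigma^z_j(t)$ is included in the time ordering. For a monomial $P$, the right-hand side is bounded independently of $\Psi$.

**2. Compactness.** Set $s=2\tau$ and $P=1$ in Eq. (A1). The modes then in flight were emitted at times later than $\tau$. By Eq. (A2), the resulting vector is a bounded function of $u$, with a bounded derivative apart from at most $N$ jumps. Integration by parts shows that the $q$-th Fourier mode of each field in flight has mean occupation at most $C/(1+q^2)$, with $C$ independent of $\Psi$.

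Consider the finite-dimensional subspace with at most $q_c$ photons, all in modes $|q|\le q_c$. The probability of lying outside it is at most $C'/q_c$. Projecting onto it changes the state by at most $2\sqrt{C'/q_c}$ in trace norm [21]. Hence the set of all states $\Phi_{2\tau}\rho$ has compact closure.

**3. The outgoing light generates every dipole.** Let $\mathcal B$ be the von Neumann algebra generated by all $U^\dagger(s)VU(s)$, where $V$ is a bounded operator on the modes that have left before time $s$. Such an operator does not change when $s$ is increased. Let $\mathcal K(\Psi)$ be the closure of $\mathcal B\Psi$, and define

$$\mathcal G=\{P:\ |P\rangle\in\mathcal K(\Psi)\},\qquad\mathcal A=\{Q:\ Q\mathcal G\subset\mathcal G\}.$$

The set $\mathcal A$ is an algebra, and $\mathcal A\subset\mathcal G$ because $1\in\mathcal G$. We claim that under condition (3) it contains every $\sigma_j(t)$ with $t$ larger than some $t_*$.

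The projector on $\mathcal K(\Psi)$ commutes with $\mathcal B$, and hence with the smeared annihilation operators of the outgoing fields. Apply Eq. (A1) and remove the smearing by continuity. If $\kappa<1$, the fields $c_j$ give the claim at once. If $\kappa=1$, we obtain

$$B_\pm(u)=\sum_je^{\mp i\theta_j}\sigma_j(u\pm x_j)\in\mathcal A\qquad(u>\tau).$$

For $P\in\mathcal G$, the one-sided $u$-derivatives of $|B_+(u)P\rangle$ lie in the closed subspace $\mathcal K(\Psi)$. The right-hand side of Eq. (A2) is continuous except where $\sigma_j^z(t)$ passes a factor $\sigma_j$ of the same atom. There it jumps, because $\sigma^z\sigma-\sigma\sigma^z=-2\sigma$. The difference of the two derivatives is therefore $-2|\mathsf D_uP\rangle$, where

$$\mathsf D_u=\sum_je^{-i\theta_j}F_j(t_j)\,\sigma_j(t_j)\frac\partial{\partial\sigma_j(t_j)},\qquad t_j=u+x_j.$$

Thus $\mathsf D_u$ preserves $\mathcal G$. It also preserves $\mathcal A$, by the Leibniz rule $(\mathsf D_uQ)P=\mathsf D_u(QP)-Q\,\mathsf D_uP$.

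The positions are distinct, so $B_+(t-x_j)$ and $B_-(t+x_j)$ have only the variable $\sigma_j(t)$ in common. For $t>2\tau$ it follows that

$$\mathsf D_{t-x_j}B_-(t+x_j)=F_j(t)\sigma_j(t)\in\mathcal A.\tag{A3}$$

We now proceed by induction on $j$, assuming the claim for all $k<j$. The terms of $F_j(t)$ with $k>j$ coincide with those of $g^2e^{-i\theta_j}B_-(t+x_j)$. Since $\sigma_j(t)^2=0$,

$$F_j(t)\sigma_j(t)=(i\Omega_j+Y)\,\sigma_j(t),$$

where $Y$ is a linear combination of $B_-(t+x_j)$ and of variables $\sigma_k(t')$ with $k<j$ and $t'\ge t-\tau$. For large $t$ we have $Y\in\mathcal A$.

The element $Y$ is nilpotent, being a finite sum of commuting nilpotent elements. If $\Omega_j\neq0$, the inverse of $i\Omega_j+Y$ is a polynomial in $Y$. Hence $\sigma_j(t)\in\mathcal A$.

This induction runs from the left end up to the undriven atom, if there is one. The mirror-image induction runs from the right end. The remaining dipole is obtained from $B_+$ by subtraction, which proves the claim.

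**4. No two states remain orthogonal.** Suppose that two pure initial states $\Psi,\Psi'$ lead to system states with orthogonal supports at all times. The support projector commutes with every $V$, so $\langle\Psi'|U^\dagger(s)VU(s)|\Psi\rangle=0$. Hence $\mathcal K(\Psi)\perp\mathcal K(\Psi')$.

Fix $s>t_*+\tau$. Let $M,M'$ be products of the $\sigma_j$ and of annihilation operators of modes in flight. By Eq. (A1) and step 3, $U^\dagger(s)MU(s)\Psi\in\mathcal K(\Psi)$, and likewise for $\Psi'$.

Choose states $\xi,\xi'$ of the outgoing modes for which the system vectors $\phi=\langle\xi|U(s)\Psi$ and $\phi'=\langle\xi'|U(s)\Psi'$ are nonzero. Taking $V=|\xi'\rangle\langle\xi|$ gives $\langle M'\phi'|M\phi\rangle=0$ for all $M,M'$.

The projector on the empty system has the normally ordered expansion

$$|0\rangle\langle0|=\prod_j(1-\sigma_j^\dagger\sigma_j)\sum_{n=0}^\infty\frac{(-1)^n}{n!}:\!\mathcal N^n\!:\,,\tag{A4}$$

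where $\mathcal N$ counts the photons in flight. Between $M'\phi'$ and $M\phi$ the series converges absolutely, since by Eq. (A1) each annihilation operator contributes a factor of at most $gN$. Every term vanishes. Therefore $\langle M'\phi'|0\rangle\langle0|M\phi\rangle=0$ for all $M,M'$.

But the amplitudes $\langle0|M\phi\rangle$ are all the components of $\phi$, and similarly for $\phi'$. One of the two vectors must vanish, a contradiction.

**5. Relaxation.** Let $X=\rho-\rho'$ be a difference of states. The norm $\|\Phi_tX\|_1$ decreases to a limit $c$. By step 2, a subsequence of $\Phi_tX$ converges to a traceless Hermitian operator $X_\infty$, and $\|\Phi_sX_\infty\|_1=c$ for all $s$.

If $c>0$, the positive and negative parts of $X_\infty$ keep orthogonal supports forever. An eigenvector of each would contradict step 4. Hence $c=0$.

Contractions that converge pointwise converge uniformly on compact sets. So there is a time $t_1$ with $\|\Phi_{t_1}(\rho-\rho')\|_1\le1$ for all pairs of states. By decomposition into positive and negative parts, $\Phi_{t_1}$ contracts trace distances by a factor $1/2$. Its unique fixed point is fixed by every $\Phi_t$, since the maps commute. This gives Eq. (4) with $\Gamma=(\ln2)/t_1$.

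**6. The undriven pair.** Let $N=2$, $\kappa=1$ and $\Omega_j=0$, and choose $\omega_L=\omega_0$. Put

$$v_j(t)=|\sigma_j(t)\rangle,\qquad\eta_j(t)=v_j(t)+e^{i\theta}v_{\bar\jmath}(t-\tau).$$

For $t>\tau$ the outgoing flux is $g^2\sum_j\|\eta_j\|^2$. It is integrable, because excitations are conserved and their mean number in the system at $t=\tau$ is finite. Since $\dot\eta_j$ is bounded at late times, $\eta_j\to0$. Equation (A2) then gives $\dot v_j=(\gamma/2)\sigma_j^z(t)\eta_j\to0$. Moreover,

$$\eta_j(t)-e^{i\theta}\eta_{\bar\jmath}(t-\tau)=v_j(t)-e^{2i\theta}v_j(t-2\tau).$$

Hence $(1-e^{2i\theta})v_j\to0$. If $\omega_0\tau\notin\pi\mathbb Z$, every state tends to $|0\rangle$, and the last part of step 5 gives Eq. (4). Otherwise the bound state [8,9] is a second stationary state.

**7. The mirror.** For one atom with round-trip time $\tau$, the field is $E(t)=gb(t)+ge^{i\theta}b(t-\tau)$, where $\theta$ includes the reflection phase. Steps 1–5 apply with

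$$B(u)=\sigma(u)+e^{-i\theta}\sigma(u+\tau),\qquad F(t)=i\Omega+g^2e^{i\theta}\sigma(t-\tau).$$

Equation (A3) becomes $\mathsf D_tB(t-\tau)=e^{-i\theta}[i\Omega+g^2e^{i\theta}B(t-\tau)]\sigma(t)$. For $\Omega\ne0$ the bracket is again invertible in $\mathcal A$.

## Appendix B

We represent the two-atom evolution by a Hilbert-Schmidt operator. Below, $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

**1. Moments.** At time $t$ the modes in flight are $a_1(s)=b_+(t-\tau+s)$ and $a_2(s)=e^{-i\theta}b_-(t+s)$, with $0<s<\tau$. The mode $a_j(s)$ reaches atom $\bar\jmath$ at time $t+s$.

Let $\xi$ now denote a finite set of pairs $(a,s)$ with $a=(j,\pm)$. The symbol $\int d\xi$ sums over the number of pairs and their labels, and integrates over ordered times.

Given a system operator $X$, multiply it from the left by $a_j(s)$ for each label $(j,+)$ in $\xi$, and from the right by $a_j^\dagger(s)$ for each label $(j,-)$. Tracing over the field leaves a $4\times4$ matrix $m_X(\xi)$. We regard these moments as a vector in the Hilbert space with norm $\|m\|^2=\int d\xi\,\|m(\xi)\|_2^2$.

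For $X=|\psi\rangle\langle\chi|$, the identity $\sum_n:\!\mathcal N^n\!:/n!=2^{\mathcal N}$ gives $\|m_X\|^2\le\langle\psi|2^{\mathcal N}|\psi\rangle\langle\chi|2^{\mathcal N}|\chi\rangle$. After evolution over a time $\tau$, Eq. (A1) gives $\langle2^{\mathcal N}\rangle\le\sum_n(2g^2\tau)^n/n!=e^{\kappa\gamma\tau}$. By singular-value decomposition,

$$\|m_X\|\le\|X\|_w\equiv\|2^{\mathcal N/2}X2^{\mathcal N/2}\|_1,\qquad\|\Phi_\tau X\|_w\le e^{\kappa\gamma\tau}\|X\|_1.\tag{B1}$$

**2. The transfer operator.** With $L=L_1+L_2$, define

$$(Tm)(\xi')=\int d\xi\;\mathcal T\Big[e^{\tau L}\prod_{(a',s')\in\xi'}J_{a'}(s')\prod_{(a,s)\in\xi}K_a(s)\Big]\,m(\xi).\tag{B2}$$

Let $G(s)$ be the integral over $\xi,\xi'$ of the kernel times its adjoint, for an interval of length $s$. This $16\times16$ matrix is positive and obeys

$$\dot G=LG+GL^\dagger+\sum_a\big(J_aGJ_a^\dagger+K_aGK_a^\dagger\big),\qquad G(0)=1.$$

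The growth of its trace is governed by $L+L^\dagger+\sum_a(J_a^\dagger J_a+K_a^\dagger K_a)$, which is a sum of one term per atom. The Hamiltonian drops out, and each term is largest at $\kappa=1$. There its quadratic form on a $2\times2$ matrix $\rho$ is

$$\gamma|\rho_{gg}|^2+\tfrac\gamma2\big(|\rho_{eg}|^2+|\rho_{ge}|^2\big)\le\gamma\|\rho\|_2^2.$$

It follows that

$$\|T\|_2^2=\operatorname{Tr}G(\tau)\le16e^{2\gamma\tau}=\Lambda.\tag{B3}$$

**3. Relation to the dynamics.** We claim that

$$m_{\Phi_\tau X}=T\,m_X\qquad\text{whenever }\|X\|_w<\infty.\tag{B4}$$

First take $X=\rho\otimes|\alpha\rangle\langle\alpha|$ with a coherent field in flight. Then $m_X(\xi)$ is $\rho$ times a product of amplitudes $\alpha_j(s)$ and $\alpha_j^*(s)$. During the next interval $\tau$ this field acts as a classical drive [22], with generator $L+\sum_j(\alpha_jK_{j,+}+\alpha_j^*K_{j,-})$. By Eq. (A1) and the regression theorem, the new moments are obtained by inserting the $J_a$. Expanding in $\alpha$ gives Eq. (B2).

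Apart from normalization, both sides of Eq. (B4) for $X=\rho\otimes|\alpha\rangle\langle\beta|$ are holomorphic in $\alpha$ and $\beta^*$. So they also agree for $\beta\ne\alpha$. The span $\mathcal D$ of these operators is dense in the norm $\|\cdot\|_w$, and Eq. (B1) extends the identity by continuity. The moments of $\mathcal D$ span the exponential vectors, so they are dense in the moment space.

Steps 2 and 3 remain valid with insertions, which cannot increase $\operatorname{Tr}G$ or the bounds (B1). Let $R=T^2$, and let $R_O$ be the product of $2l$ transfer operators containing the insertions $O$. Both are trace class, with

$$\|R\|_1\le\Lambda,\qquad\|R_O\|_1\le\Lambda^l.$$

**4. Spectrum.** Assume Eq. (4), and let $m_\infty$ be the moments of $\rho_\infty$. By Eqs. (B1) and (B4), $R^nm_X\to m_\infty\operatorname{tr}X$ for $X\in\mathcal D$.

Let $\mathsf P$ be the spectral projector of $R$ for $|\mu|\ge1$. It has finite rank, so by density every vector in its range has the form $\mathsf Pm_X$ with $X\in\mathcal D$. The powers of $R$ therefore converge on this range, which forces $R=1$ there. Consequently

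$$\mathsf Pm=m_\infty\operatorname{tr}m(\emptyset),\qquad\langle O\rangle=\operatorname{Tr}(R_O\mathsf P).\tag{B5}$$

In particular, $1$ is an algebraically simple eigenvalue of $R$.

The nonzero eigenvalues of $R$ and $\Phi_{2\tau}$ coincide. An eigenoperator $X$ of $\Phi_{2\tau}$ lies in the range of $\Phi_\tau$. By Eq. (A4) it is determined by its moments, so $m_X\neq0$ is an eigenvector of $R$. Conversely, a left eigenvector $\ell$ of $R$ gives the bounded eigenfunctional $X\mapsto\ell(m_{\Phi_{2\tau}X})$ of the compact map $\Phi_{2\tau}$. It is nonzero because it equals $\mu\,\ell(m_X)$ on $\mathcal D$.

## Appendix C

**1. Trace formula.** The trace of a product of two or more Hilbert-Schmidt operators is the cyclic integral of their kernels. By Eq. (B2), $\operatorname{Tr}(R_OR^{k-l})$ is thus a sum over diagrams on a time circle of length $2k\tau$. Each diagram contains $O$ and any number of pairs $K_a(t+\tau)J_a(t)$. Its value is a product of two traces, one around the circle for each atom.

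Cut the line of atom 1 at even multiples of $\tau$, and that of atom 2 at odd multiples. Let $Y_r$ be the piece starting at $r\tau$. Every pair now connects pieces $r$ and $r+1$ at the same ring time, and

$$\operatorname{Tr}(Y_{2k-2}\cdots Y_2Y_0)\,\operatorname{Tr}(Y_{2k-1}\cdots Y_3Y_1)=\operatorname{Tr}\Big(\Pi\bigotimes_rY_r\Big).$$

The sum over diagrams is the absolutely convergent Dyson series of $e^{2\tau\mathcal L_k}$ with the insertions $O$. Hence

$$Z_k[O]=\operatorname{Tr}(R_OR^{k-l}),\qquad Z_k=\operatorname{Tr}R^k.\tag{C1}$$

**2. Determinant.** We use the following facts about a trace-class operator $R$ [23]:

- The function $\det(1-zR)=\sum_id_iz^i$ is entire, with $d_i=(-1)^i\operatorname{Tr}\wedge^iR$.
- Near $z=0$ it equals $\exp(-\sum_kz^k\operatorname{Tr}R^k/k)$.
- Its zeros are the inverse eigenvalues of $R$, with their algebraic multiplicities.
- The eigenvalues sum to $\operatorname{Tr}R$.

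Taking the logarithmic derivative of $\det(1-zR)/(1-z)$ gives the recursion (9). Thus $D(z)=\det(1-zR)$, which proves the statements of Sec. IV B. The zero at $z=1$ is simple, so $W_\infty=\sum_kw_k\ne0$.

Next consider the entire function

$$\sum_ie_iz^i=\partial_\epsilon\det(1-zR+\epsilon R_O)\big|_{\epsilon=0}=D(z)\operatorname{Tr}\big[R_O(1-zR)^{-1}\big].\tag{C2}$$

Letting $z\to1$ and using Eq. (B5) gives $\sum_ie_i=W_\infty\langle O\rangle$. Dividing by $1-z$ and comparing coefficients gives $\sum_{i\le n}e_i=\sum_{k\le n}w_kZ_{l+n-k}[O]$. This proves Eq. (10).

**3. Error bound.** The antisymmetrized trace of $A_1\otimes\dots\otimes A_i$ is at most $\prod_r\|A_r\|_1/i!$ in modulus. For rank-one operators this is Gram's inequality, and the general case follows by singular-value decomposition. Therefore

$$|d_i|\le\Lambda^i/i!,\qquad|e_i|\le\Lambda^{l+i}/i!.$$

Put $\varepsilon_n=\sum_{i>n}\Lambda^i/i!$. Since $D(1)=0$, we have $w_k=-\sum_{i>k}d_i$. Hence

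$$|W_\infty-W_n|\le\sum_{i>n+1}i\,|d_i|\le\Lambda\varepsilon_n,\qquad\sum_{i>n}|e_i|\le\Lambda^l\varepsilon_n.$$

Together with $|\langle O\rangle|\le1$, these give Eq. (11).

Each $Z_k[O]$ is entire in $\kappa$. For complex $\kappa$, the argument leading to Eq. (B3) gives a bound that is uniform on bounded sets. The sums $\sum_ie_i$ and $W_\infty=-\sum_iid_i$ are therefore entire as well.

## Appendix D

We prove Eq. (14). Expansions that are uniform in time are known for other weakly coupled open systems [24]. Here we also need uniformity in the delay.

Write a single-atom operator as $Q=q_0+\mathbf q\cdot\boldsymbol\sigma$ in terms of Pauli matrices, and define

$$\|Q\|_*=|\langle Q\rangle_0|+2|\mathbf q|.$$

This norm has three properties.

(i) Under the adjoint of Eq. (5), $\langle Q\rangle_0$ is constant and $d|\mathbf q|/du\le-\gamma|\mathbf q|/2$. Indeed, the symmetric part of the Bloch matrix is $-\operatorname{diag}(\gamma/2,\gamma/2,\gamma)$.

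(ii) We have $\|[\sigma,Q]\|_*+\|[\sigma^\dagger,Q]\|_*\le6\sqrt2\,|\mathbf q|$. The commutators are traceless, so their norms are at most three times the lengths of their Pauli vectors. The squares of these two lengths sum to at most $4|\mathbf q|^2$.

(iii) Both $\|Q\sigma\|_*$ and $\|\sigma^\dagger Q\|_*$ are at most $\sqrt5\,\|Q\|_*$. To see this, note that $\|Q\|_*\le|q_0|+3|\mathbf q|\le\sqrt5\|Q\|_2$ for every $Q$. Since $\|\sigma\|_2=1$, the claim holds for the identity. If $\langle Q\rangle_0=0$, then $|q_0|\le|\mathbf q|$, so $\|Q\sigma\|_2$ and $\|\sigma^\dagger Q\|_2$ are at most $\|Q\|_2\le2|\mathbf q|=\|Q\|_*$. A general $Q$ splits into these two parts, whose norms add.

At time zero, start from the uncoupled stationary state with an empty link. Iterating Eq. (B2) expands any correlation function in pairs $K_a(s)J_a(s-\tau)$, each proportional to $g^2=\kappa\gamma/2$. Let $C_p$ be the coefficient of $\kappa^p$ for an observable $Q_1\otimes Q_2$ at time $t$, preceded by $n$ detection insertions. We set $C_p=0$ if an insertion has a negative time. We claim that

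$$|C_p|\le10^p\,5^{n/2}\,\|Q_1\|_*\|Q_2\|_*.\tag{D1}$$

We use induction on $p$ and, at fixed $p$, on $n$. Let $t'$ be the time of the latest insertion, or zero if there is none. Let $\zeta(u)=\|Q_1(u)\|_*\|Q_2(u)\|_*$ for the freely evolved observables. By (i),

$$-\dot\zeta\ge\gamma\big(|\mathbf q_1|\,\|Q_2\|_*+\|Q_1\|_*\,|\mathbf q_2|\big).$$

For diagrams with no $K$ in $(t',t)$, evolve the observables back to $t'$ and absorb the latest insertion using (iii). These diagrams contribute at most $10^p5^{n/2}\zeta(t-t')$. For $n=0$ the same bound follows from the initial condition.

In all other diagrams, single out the latest $K_a(s)$ and treat its partner $J_a(s-\tau)$ as one more insertion. By (ii) and the hypothesis for $p-1$, they contribute at most

$$\frac\gamma2\,10^{p-1}5^{(n+1)/2}\,\frac{6\sqrt2}\gamma\,\big[\zeta(0)-\zeta(t-t')\big]=\sqrt{90}\;10^{p-1}5^{n/2}\big[\zeta(0)-\zeta(t-t')\big].$$

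Since $\sqrt{90}<10$, the two contributions sum to at most the right-hand side of Eq. (D1).

Now take $Q_1=Q_2=1$ and shift $O$ to late times. The resulting functions of $\kappa$ are uniformly bounded on compact subsets of $|\kappa|<1/10$. By Eq. (4) they converge for real $\kappa\in[0,1/10)$. Vitali's theorem then gives convergence of all Taylor coefficients, which proves Eqs. (14) and (15).

## Appendix E

We measure time in units of $2/\gamma$, so that $g^2=\kappa$, and absorb the laser phase into each $\sigma_j$. A resonantly driven atom has excited-state population $\bar n=S/[2(1+S)]$ and dipole $\langle\sigma\rangle_0=-iy/2$, with $y=\sqrt{2S}/(1+S)$.

Let $h_m(u)$, for $m=0,1,2$, have the Laplace transform

$$\hat h_m(p)=\frac{p+2-mS}{p^2+3p+2(1+S)},$$

and put $h_3=h_2-Sh_0$. The Bloch equations and the regression theorem give

$$\begin{aligned}
\chi_+&\equiv\langle[\sigma(u),\sigma^\dagger]\rangle_0,\quad\chi_-\equiv\langle[\sigma^\dagger(u),\sigma^\dagger]\rangle_0,&\chi_\pm&=\frac{e^{-u}\pm h_2}{2(1+S)},\\
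C_+&\equiv\langle\sigma^\dagger(u)\sigma\rangle_0,\quad C_-\equiv\langle\sigma(u)\sigma\rangle_0,&\frac{C_\pm}{\bar n}&=\frac{e^{-u}}2\pm\frac{2-h_3}{2(1+S)}.
\end{aligned}$$

For $\hat n=\sigma^\dagger\sigma$ they give

$$\langle[\hat n(u),\sigma^\dagger]\rangle_0=\tfrac{iy}2h_0,\qquad\langle\hat n(u)\sigma\rangle_0=\tfrac{iy\bar n}2(h_1-1).$$

If two functions $h,h'$ have this denominator and numerators $c_1p+c_0$ and $c_1'p+c_0'$, then

$$\int_0^\infty hh'\,du=\frac{2(1+S)c_1c_1'+c_0c_0'}{12(1+S)}.\tag{E1}$$

**1. Intensity.** The signal is

$$2\langle\hat n_1+\hat n_2\rangle+2\operatorname{Re}\sum_je^{i\theta}\langle\sigma_j^\dagger(t)\sigma_{\bar\jmath}(t-\tau)\rangle.$$

Through first order in $\kappa$, its first harmonic in $\theta$ is proportional to $\cos\varphi_L$. Its second harmonic comes from the pairs $K_+J_+$ in the second term and equals $-4\kappa I\cos2\theta$, where

$$I=\int_0^\infty du\,\big[\chi_+(u)\,C_+(u+\gamma\tau)+\cos2\varphi_L\;\chi_-(u)\,C_-(u)\big].\tag{E2}$$

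For $\cos\varphi_L=0$ we have $\mathcal V=\kappa I/\bar n$. The constant parts of $C_\pm$ give the first term of Eq. (16). The remaining integrals are

$$\int_0^\infty e^{-u}h_2\,du=\frac{3-2S}{6+2S},\qquad\int_0^\infty e^{-u}h_3\,du=\frac{3-5S}{6+2S},\qquad\int_0^\infty h_2h_3\,du=\frac{(1-S)^2}{2(1+S)}.$$

The decaying part of $C_-$ gives the second term of Eq. (16), and that of $C_+$ gives

$$r(x)=\frac1{4(1+S)^2}\int_0^\infty du\,\big[e^{-u}+h_2(u)\big]\big[(1+S)e^{-u-x}-h_3(u+x)\big].\tag{E3}$$

Its limits are $r(0)=S(9+4S-S^2)/[4(1+S)^3(3+S)]$ and $r(\infty)=0$, which yield Eq. (17).

**2. Coincidences.** Since $\sigma_j^2=0$, we have exactly

$$G^{(2)}(\varphi_1,\varphi_2;0)=4\cos^2\frac{\varphi_1-\varphi_2}2\,\langle\hat n_1\hat n_2\rangle.$$

With $x=\gamma\tau/2$, the four terms of Eq. (15) give

$$\langle\hat n_1\hat n_2\rangle=\bar n^2-\kappa\,y^2\bar n\cos\theta\cos\varphi_L\int_0^\infty du\,h_0(u)\big[1-h_1(u+x)\big]+\mathrm O(\kappa^2).$$

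Using $y^2=4\bar n/(1+S)$ and $\int_0^\infty h_0\,du=1/(1+S)$, we obtain Eq. (18) with

$$f(x)=2(1+S)\int_0^\infty h_0(u)\,h_1(u+x)\,du.$$

This function obeys $f''+3f'+2(1+S)f=0$. Equation (E1) and $\dot h_1=-(1+S)h_0$ give $f(0)=1$ and $f'(0)=-(1+S)(3+S)/3$. The solution is Eq. (19).
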